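\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\D}{\mathbf D}
\newcommand{\U}{\mathbf U}
\newcommand{\bS}{\mathbf S}
\newcommand{\kk}{\mathbf k}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
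\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the enveloping algebra of a derived self-intersection beyond the tame case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\bfseries Abstract.}
For a closed embedding $i:X\hookrightarrow Y$ of smooth varieties, Calaque, C\u ald\u araru and Tu described the monad $i^*i_\dagger$ and the Ext algebra of $X$ through the enveloping algebra of a dg-Lie algebroid. Calaque and Grivaux strengthened this to a formula in the derived category of $X$ when the embedding is split and tame. We remove tameness: the monad is induction from $T_X[-1]$ to $i^*T_Y[-1]$ in the derived category if and only if the normal sequence splits. This gives closed formulas for the Yoneda product and for the quantized cycle class of every quantized cycle. A variant computes the Ext algebra whenever the normal bundle extends to first order, and an example shows that for general embeddings the two Lie algebras do not determine it. We also show that the Duflo--Kontsevich isomorphism holds for fixed loci of involutions up to dimension three and fails in dimension four.
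\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about computing Yoneda products of sheaves that live on a smooth subvariety. Fix a closed embedding $i:X\hookrightarrow Y$ of smooth varieties, of codimension $c$ and with normal bundle $N$, and write $i_\dagger$ for the left adjoint of $i^*$.

The main result of Calaque, C\u ald\u araru and Tu \cite[Theorem 1.2 and Corollary 3.4]{CCT} concerns a dg-Lie algebroid resolving $N[-1]$. Its universal enveloping algebra is quasi-isomorphic to $R\mathcal Hom_Y(\cO_X,\cO_X)$ and represents the Hopf monad $i^*i_\dagger$. This Lie algebroid carries as much information as the whole formal neighborhood of $X$, and its enveloping algebra has to be formed before one passes to cohomology. One would like a stronger statement, which produces the algebra $\Ext^*_Y(\cO_X,\cO_X)$ from a few cohomology classes on $X$.

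\subsection{Tame cycles (after D.~Calaque and J.~Grivaux)}

By work of Kapranov \cite{Ka} and Markarian \cite{Ma}, Atiyah classes make
\[
\h:=T_X[-1]\longrightarrow \g:=i^*T_Y[-1]
\]
a morphism of Lie algebras in the derived category $\D(X)$. A \emph{quantization} of $X$ in the sense of Grivaux \cite{G1} is a retraction $\sigma:X^{(1)}\to X$ of the first infinitesimal neighborhood. Equivalently, it is a splitting of the normal sequence $0\to T_X\to i^*T_Y\to N\to0$. It gives a decomposition $\g=\h\oplus\n$ with $\n=N[-1]$; we write $\pi:\g\to\n$ for the projection.

The quantized cycle $(X,\sigma)$ is \emph{tame} if $\sigma^*N$ extends to a vector bundle on $X^{(2)}$. In Lie terms this reads $[(1-\pi)[\n,\n],\n]=0$. In that case $\n$ is itself a Lie algebra in $\D(X)$, and Calaque and Grivaux \cite{CG} strengthen the theorem of \cite{CCT} by identifying the derived Ext algebra with $\U(\n)$. They also reprove a theorem of Yu \cite{Yu}: for tame cycles, the quantized cycle class
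\[
q_\sigma(X)\in\bigoplus_jH^j(X,\wedge^jN^\vee)
\]
is the Duflo element of $\n$. This class generalizes the Todd class, and the problem of computing it was raised in \cite{G1}.

Tameness is a real restriction. For instance, fixed loci of finite groups are always quantized, but need not be tame. Such cycles, and embeddings that do not split, are the two directions left open at the end of the survey \cite{G3}.

\subsection{Embeddings that need not be tame (this paper)}

\subsubsection*{What replaces the enveloping algebra of $\n$\,?}

For any embedding and any $F\in\D(X)$, the algebra $\U(\h)$ acts on $F$ and $\U(\g)$ acts on $i^*i_\dagger F$. The unit of adjunction then yields a diagram
\begin{equation}\label{eq:fork}
\U(\g)\otimes\U(\h)\otimes F\rightrightarrows\U(\g)\otimes F\longrightarrow i^*i_\dagger F .
\end{equation}
Our main result says exactly when it is a presentation of the monad.

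\begin{thm}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[$(A)$] the normal sequence splits;
\item[$(B)$] the diagram \eqref{eq:fork} is a coequalizer in $\D(X)$ for every $F$;
\item[$(C)$] it is a coequalizer for $F=\cO_X$.
\end{itemize}
When they hold, \eqref{eq:fork} induces an isomorphism of Hopf monads $\U(\g)\otimes_{\U(\h)}-\cong i^*i_\dagger$ on $\D(X)$, and an isomorphism of graded algebras
\[
\Ext^*_Y(\cO_X,\cO_X)\cong H^*\big(X,\U(\g)\big)\big/H^*\big(X,\U(\g)\h\big).
\]
Neither isomorphism depends on the splitting.
\end{thm}

Here $\U(\g)\h$ is the kernel of the split projection $\U(\g)\to\U(\g)\otimes_{\U(\h)}\cO_X$. For a tame cycle the target is $\U(\n)$, and we get back the description of the Ext algebra in \cite{CG}. In general the Yoneda product is given by the Campbell--Hausdorff series (Proposition~\ref{prop:product}), and the Hopf monad depends only on $X^{(2)}$ (Corollary~\ref{cor:second}).

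The analogy between direct images and induction comes from \cite{PBW} and guides \cite{CG}. The additive side is also known: splitting is equivalent to formality of the derived self-intersection over $X\times X$ \cite{ACH,G2}. The point of Theorem~\ref{thm:main} is that the multiplicative structure can be computed in the triangulated category, with no higher brackets and no condition on $X^{(2)}$.

\subsubsection*{What replaces the Duflo element\,?}

Let $A\in H^1\big(X,N^\vee\otimes\mathcal End(i^*T_Y)\big)$ be the class of the bracket $\n\otimes\g\to\g$. It is the normal component of the Atiyah class of $T_Y$. The next theorem answers Grivaux's question for all quantized cycles.

\begin{thm}\label{thm:class}
For every quantized cycle $(X,\sigma)$,
\[
q_\sigma(X)=\det\left(\pi\circ\frac{1-e^{-A}}{A}\bigg|_N\right)^{-1}.
\]
\end{thm}

For a tame cycle $\pi A^j|_N=(\pi A|_N)^j$, and this is Yu's formula. For the fixed locus of an involution it becomes $\det\big((A/\sinh A)|_N\big)$. The right hand side is the classical Jacobian of the exponential map of a homogeneous space, written in odd variables. For symmetric pairs of Lie superalgebras, the link between this Jacobian and invariant vectors in an induced module is due to Duflo and Petracci \cite{DP}.

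\subsubsection*{Does a Duflo isomorphism survive\,?}

The diagonal of a square is the fixed locus of an involution, and there the square root of the Todd class makes the HKR map multiplicative \cite{Ko,CVdB}. Duflo's conjecture for symmetric pairs (see \cite{G3}) suggests a similar statement for all involutions.

\begin{thm}\label{thm:duflo}
Let $X$ be a component of the fixed locus of an involution of $Y$, quantized by the eigenspace decomposition. Let $L$ be a line bundle with $L^2\cong\det N$.
\begin{itemize}
\item[$(1)$] If $\dim X\le3$ or $c=1$, contraction with $q_\sigma(X)^{1/2}$ followed by the HKR map is an isomorphism of algebras $H^*(X,\bS(\n))\to\Ext^*_Y(i_*L,i_*L)$.
\item[$(2)$] Over $\mathbb C$ there is a projective example with $\dim X=4$, $c=2$ and $L=\cO_X$ in which these two algebras are not isomorphic.
\end{itemize}
\end{thm}

\subsubsection*{How far can one go without a splitting\,?}

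Arinkin and C\u ald\u araru \cite{AC} proved that $i^*i_*\cO_X\cong\bS(N^\vee[1])$ if and only if $N$ extends to a vector bundle on $X^{(1)}$. This includes, for instance, all zero loci of transversal sections. In this whole range the theorem of \cite{CCT} still descends to cohomology, once it is lifted to the frame bundle $P\to X$ of $N$. Put
\[
R:=H^*(P,\cO_P),\qquad \sL:=H^*(P,\mathbb T_{P/Y}),
\]
where $\mathbb T$ is the tangent complex. The pair $(R,\sL)$ is a graded Lie--Rinehart algebra without differential, and $\sL$ contains the vertical vector fields $\gl_c$.

\begin{thm}\label{thm:frame}
If $N$ extends to $X^{(1)}$, then $\sL$ is the free $R$-module on $\gl_c\oplus\kk^c[-1]$, and there is a natural isomorphism of graded algebras
\[
\big(\U(\sL)/\U(\sL)\gl_c\big)^{GL_c}\cong\Ext^*_Y(\cO_X,\cO_X).
\]
\end{thm}

We give no formula when $N$ does not extend. The last theorem shows that for arbitrary embeddings there can be none in terms of the pair $\h\to\g$.

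\begin{thm}\label{thm:nogo}
There is a smooth projective variety $X$ with two embeddings $X\hookrightarrow Y$ and $X\hookrightarrow Y'$ of codimension four whose third infinitesimal neighborhoods are isomorphic under $X$, but such that the algebras $\Ext^*_Y(\cO_X,\cO_X)$ and $\Ext^*_{Y'}(\cO_X,\cO_X)$ are not isomorphic. The two embeddings define isomorphic pairs $\h\to\g$.
\end{thm}

\subsection{Plan of the paper}

Section~\ref{sec:ind} identifies the monad with an induction functor. Section~\ref{sec:formulas} derives the formulas for the product and for the cycle class, and Section~\ref{sec:inv} applies them to involutions. Embeddings that do not split are treated in Section~\ref{sec:nonsplit}.

\subsection{Notation}

The ground field $\kk$ is algebraically closed of characteristic zero, and varieties are connected and quasi-projective. We write $\D(X)$ for the bounded derived category of coherent sheaves. All functors are derived, and $F^\vee=R\mathcal Hom(F,\cO)$, so that $i_\dagger F=(i_*F^\vee)^\vee$.

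\medskip\noindent
Symmetric algebras $\bS$ are taken in the graded sense. Thus $\bS^j(\n)=\wedge^jN[-j]$, and we put $\omega:=\bS^c(\n)=i^!\cO_Y$. As in \cite{CCT}, a Hopf monad is a monad with a compatible colax monoidal structure.

\section{The monad as an induction functor}\label{sec:ind}

In this section we prove Theorem~\ref{thm:main}. We lift $i^*$ to a category of $\g$-modules and compare the two resulting left adjoints.

\subsection{Recollection on Atiyah classes}

We use the following facts about a smooth variety $Z$; see \cite{Ka,Ma,RW}.
\begin{itemize}
\item[(At1)] Atiyah classes make $T_Z[-1]$ a Lie algebra in $\D(Z)$, and every object of $\D(Z)$ a module over it. On $T_Z[-1]$ itself the action is the bracket. Every morphism is linear for this action, which is compatible with shifts and tensor products. We call it the \emph{Atiyah action}.
\item[(At2)] For $f:Z\to Z'$ and $M\in\D(Z')$, the Atiyah action on $f^*M$ is the pull-back of the Atiyah action on $M$, composed with $df:T_Z[-1]\to f^*T_{Z'}[-1]$.
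\end{itemize}
In particular $di:\h\to\g$ is $\h$-linear, hence a morphism of Lie algebras.

We also use the categorical PBW theorem \cite[Section 2]{CG}, applied in the derived category of quasi-coherent sheaves. A Lie algebra $\mathfrak a$ in that category has a universal enveloping algebra, and the symmetrization $\sym:\bS(\mathfrak a)\to\U(\mathfrak a)$ is an isomorphism. The product maps $\bS^j\otimes\bS^l$ to $\bS^{\le j+l}$, with the commutative product as leading term. For $\g$ and $\h$ only finitely many symmetric powers are nonzero, so $\U(\g)$ and $\U(\h)$ belong to $\D(X)$.

\subsection{Harish-Chandra modules}

\begin{defi}
A \emph{Harish-Chandra module} is a $\g$-module in $\D(X)$ whose restriction to $\h$ is the Atiyah action. These modules and the $\g$-linear morphisms form a symmetric monoidal category $\HC$.
\end{defi}

By (At1) and (At2), the functor $i^*$ lifts to a symmetric monoidal functor $\D(Y)\to\HC$. The unit $F\to i^*i_\dagger F$ is therefore $\h$-linear, and the two composites in \eqref{eq:fork} agree.

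\begin{prop}\label{prop:ind}
Assume that $\g=\h\oplus\n$. The parallel arrows in \eqref{eq:fork} have a split coequalizer $\Ind F=\U(\g)\otimes_{\U(\h)}F$, and symmetrization identifies it with $\bS(\n)\otimes F$. The functor $\Ind$ takes values in $\HC$ and is left adjoint to the forgetful functor $\HC\to\D(X)$.
\end{prop}

\begin{proof}
By the PBW theorem, the multiplication $\bS(\n)\otimes\U(\h)\to\U(\g)$ is given by a finite triangular matrix with invertible diagonal. It is therefore an isomorphism of right $\U(\h)$-modules, which proves the first assertion. Split coequalizers are preserved by tensor products. Hence $\Ind F$ inherits the left action of $\U(\g)$, and
\[
\Hom_\g(\Ind F,M)=\Hom_\h(F,M)
\]
for every $\g$-module $M$. If $M\in\HC$, the right hand side is all of $\Hom_{\D(X)}(F,M)$ by (At1).

It remains to see that $\Ind F\in\HC$. The Atiyah action of $\h$ on $\U(\g)$ is by derivations, because the product is a morphism of $\D(X)$. On $\g$ it is the bracket, by (At2). So it is the action by commutators. In element notation, the Atiyah action on $\U(\g)\otimes F$ is thus
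\[
a\otimes u\otimes f\longmapsto au\otimes f-ua\otimes f+u\otimes af .
\]
The last two terms cancel in $\Ind F$. The projection onto $\Ind F$ is a split epimorphism and commutes with Atiyah actions, so the Atiyah action on $\Ind F$ is left multiplication.
\end{proof}

\subsection{Induction represents $i^*i_\dagger$}

\begin{lem}\label{lem:local}
Assume that $Y$ is affine and that the ideal of $X$ is generated by $y_1,\dots,y_c$. Then $i^*i_\dagger\cO_X=\cO_X\otimes\wedge(e_1,\dots,e_c)$, with $e_j$ in degree one and with zero differential. The unit is the element $1$. Up to a universal sign, a section $v$ of $i^*T_Y$ acts as multiplication by $\sum_jv(y_j)e_j$.
\end{lem}

\begin{proof}
The object $i_\dagger\cO_X$ is the dual Koszul complex, whose differential is multiplication by $\sum y_je_j$. The Atiyah class of a complex of free modules is represented by the derivative of its differential, here $\sum dy_j\otimes e_j$.
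\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$\bullet~(A)\Rightarrow(B)$: Let $\theta_F:\Ind F\to i^*i_\dagger F$ be the $\g$-linear extension of the unit. It is the composite of the unit and the action,
\[
\bS(\n)\otimes F\longrightarrow\bS(\n)\otimes i^*i_\dagger F\longrightarrow i^*i_\dagger F .
\]
This is a natural transformation of exact functors, compatible with restriction to open subsets. To see that it is invertible we may place ourselves in the situation of Lemma~\ref{lem:local}. Then $\cO_X$ generates $\D(X)$ as a thick subcategory, so we may take $F=\cO_X$. The lemma shows that $i^*i_\dagger\cO_X$ is freely generated by $1$ under $\wedge N$, as required.

$\bullet~(B)\Rightarrow(C)$ is trivial.

$\bullet~(C)\Rightarrow(A)$: A coequalizer is an epimorphism, and epimorphisms in a triangulated category split. So $\U(\g)\to i^*i_\dagger\cO_X$ has a section. On the first cohomology sheaves it induces a map out of $i^*T_Y$, which is surjective with kernel $T_X$ by Lemma~\ref{lem:local}. The section therefore splits the normal sequence.

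\medskip

Assume now that these conditions hold. By construction $\theta$ respects units. Compatibility with the products is an equality of two $\g$-linear maps $\Ind\Ind F\to i^*i_\dagger F$, and both restrict to $\theta_F$ along the unit of $\Ind F$. Compatibility with the colax structures is an equality of two $\g$-linear maps $\Ind(E\otimes F)\to i^*i_\dagger E\otimes i^*i_\dagger F$, and both restrict on $E\otimes F$ to the tensor product of the units. So $\theta$ is an isomorphism of Hopf monads.

The functor $i^*$ induces a bijection
\[
\Hom^*_Y(i_\dagger E,i_\dagger F)\longrightarrow\Hom^*_\g(\Ind E,\Ind F),
\]
since both sides are identified with $\Hom^*_X(E,i^*i_\dagger F)$. Let $L$ be a line bundle. A class $u\in H^*(X,\U(\g))$ commutes with $\h$ by (At1), so right multiplication by $u$ descends to $\Ind L^{-1}$. As $i_\dagger L^{-1}=(i_*L)^\vee$, we get a morphism of algebras
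\begin{equation}\label{eq:rho}
\rho_L:H^*\big(X,\U(\g)\big)\longrightarrow\End^*_\g(\Ind L^{-1})^{\mathrm{op}}=\Ext^*_Y(i_*L,i_*L).
\end{equation}
As a linear map, it is induced by the split projection $\U(\g)\to(\Ind L^{-1})\otimes L$. Taking $L=\cO_X$ gives the last isomorphism of the theorem. Both $\theta$ and $\rho_L$ are determined by \eqref{eq:fork}, in which the splitting does not appear.
\end{proof}

\begin{cor}\label{cor:second}
For any embedding, the pair $\h\to\g$ depends only on $X\hookrightarrow X^{(2)}$. If the normal sequence splits, the same holds for the Hopf monad $i^*i_\dagger$, and for the groups $\Ext^*_Y(i_*E,i_*F)$ with their Yoneda products, where $E,F\in\D(X)$.
\end{cor}

\begin{proof}
The restriction of $T_Y$ to $X^{(1)}$ is dual to that of $\Omega^1_{X^{(2)}}$. The bracket of $\g$ is the extension class obtained by pulling $T_Y$ back to the first neighborhood of the graph of $i$, and this neighborhood lies in $X\times X^{(1)}$. The rest follows from Theorem~\ref{thm:main} and duality.
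\end{proof}

\section{Explicit formulas}\label{sec:formulas}

In this section $(X,\sigma)$ is a quantized cycle and $L$ is a line bundle on $X$. We write $\chi_L:\h\to\cO_X$ for the character through which $\h$ acts on $L$. Note that $\pi$ is $\h$-linear by (At1), so $[\h,\n]\subset\n$.

\subsection{Computing with elements}

Let $\varpi:P\to X$ be the fiber product of the frame bundles of $T_X$, $N$ and $L$, and put $R=H^*(P,\cO_P)$. Consider the full subcategory of $\D(X)$ formed by finite sums of shifts of vector bundles associated with $P$. It contains $\g$, $\U(\g)$ and $L$. On this subcategory, $E\mapsto H^*(P,\varpi^*E)$ is a symmetric monoidal functor to free graded $R$-modules. It is faithful, because the structure group is reductive and so $\cO_X$ is a direct summand of $\varpi_*\cO_P$.

To check an identity we may thus treat $\g=\h\oplus\n$ as an ordinary graded Lie algebra over $R$, free as a module on odd generators. After extending scalars to graded commutative $R$-algebras, it is enough to consider even elements. The supertrace $\str$ of an even endomorphism of $\n$ or $\h$ is minus the trace of its matrix. In particular $k\in\h$ acts on $\omega^{-1}$ by $\str_\n(\ad k)$.

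We call the elements of $\bS(\n^\vee)$ \emph{functions} on $\n$, and we let $x\in\n^\vee\otimes\n$ be the tautological element. Functions of positive degree are nilpotent, so all power series below are finite. The class $A$ of the introduction is $\ad x$.

Elements $u$ of $\bS(\n)$ pair with functions, and we normalize the pairing by $\sym(u)=\langle u,e^x\rangle$. Contraction is the transpose of multiplication: $\langle q\ctr u,\Phi\rangle=\langle u,q\Phi\rangle$ for $q$ even.

\subsection{The Yoneda product}

Let $x$ and $y$ be the tautological elements of two copies of $\n$. There are unique polynomials $z(x,y)$ with values in $\n$ and $h(x,y)$ with values in $\h$, without constant terms, such that
\[
e^xe^y=e^{z(x,y)}e^{h(x,y)}.
\]
Indeed, after taking logarithms, the part of degree $j$ of this equation expresses $z_j+h_j$ through brackets of terms of lower degree. The coefficients of $z$ and $h$ are thus universal expressions in the bracket and $\pi$; for instance $z=x+y+\frac12\pi[x,y]+\cdots$.

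\begin{prop}\label{prop:product}
The map $\rho_L\circ\sym:H^*(X,\bS(\n))\to\Ext^*_Y(i_*L,i_*L)$ is bijective. The Yoneda product corresponds to the product $\star$ defined by
\[
\langle u\star v,\Phi\rangle=\big\langle u\otimes v,\ \Phi\big(z(x,y)\big)\,e^{-\chi_L(h(x,y))}\big\rangle .
\]
\end{prop}

\begin{proof}
Bijectivity follows from Proposition~\ref{prop:ind} and the description of \eqref{eq:rho}. We have $\sym(u)\sym(v)=\langle u\otimes v,e^xe^y\rangle$. For a basis $\lambda$ of $L^{-1}$, we have $e^xe^y\otimes\lambda=e^{-\chi_L(h)}e^z\otimes\lambda$ in $\Ind L^{-1}$.
\end{proof}

\subsection{Comparison with the HKR isomorphism}

We recall the construction of \cite{AC,G1}, in the form given in \cite{CG}. For $F\in\D(X)$, the object $\sigma^*F$ is an extension of $F$ by $N^\vee\otimes F$. Its class is a morphism
\[
\nabla:i_*F\longrightarrow i_*(\n^\vee\otimes F),
\]
natural in $F$. Iterating it and projecting to symmetric powers, we get $\sum_j\nabla^j/j!:i_*F\to i_*(\bS(\n^\vee)\otimes F)$. The adjoint of this morphism is the HKR isomorphism $i^*i_*F\to\bS(\n^\vee)\otimes F$.

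The sign of $\nabla$ is a matter of convention, and we fix it by the component $j=1$ of the next lemma. The other choice would replace $A$ by $-A$ in Theorem~\ref{thm:class}.

\begin{lem}\label{lem:hkr}
The HKR isomorphism for $F$ is the transpose of $\theta_{F^\vee}$.
\end{lem}

\begin{proof}
Put $M=i_*F$ and $\Omega=\Omega^1_Y[1]$. Define $b_j:M\to\bS^j(\Omega)\otimes M$ by $b_0=\id$, and by letting $b_{j+1}$ be $(1\otimes\at_M)\circ b_j$ followed by multiplication. We take the Atiyah class $\at_M:M\to\Omega\otimes M$ to be the transpose of the action on $M^\vee$. The $j$-th component of the transpose of $\theta_{F^\vee}$ is then adjoint to $b_j/j!$ followed by the projection
\[
\bS^j(\Omega)\otimes M=i_*(\bS^j(\g^\vee)\otimes F)\longrightarrow i_*(\bS^j(\n^\vee)\otimes F).
\]

The class $\at_M$ is induced by the first neighborhood of the graph of $i$ in $Y\times X$, seen as an extension of kernels. That neighborhood contains the copy of $X^{(1)}$ embedded by the inclusion and $\sigma$, and the induced map of conormal sheaves is $i^*\Omega^1_Y\to N^\vee$. Hence the projection of $\at_M$ is $\nabla$.

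In the definition of $b_{j+1}$ we may replace $1\otimes\at_M$ by the Atiyah class of $\bS^j(\Omega)\otimes M$. Indeed, the difference comes from the derivation of $\bS(\Omega)$ extending $\Omega\to\Omega\otimes\Omega\to\bS^2(\Omega)$, which vanishes because the bracket is antisymmetric. By naturality of Atiyah classes we can now project to $\n^\vee$ at each step, and the projection of $b_j$ is $\nabla^j$.
\end{proof}

By adjunction and HKR, a morphism $i_*E\to i_*F$ corresponds to a morphism $E\to\bS(\n)\otimes F$, its \emph{symbol}. Symbols are natural in $E$ and $F$. By Lemma~\ref{lem:hkr}, the symbol of $\rho_L(\sym u)$ is $u$. In other words, $\rho_L\circ\sym$ is the HKR map.

\subsection{The quantized cycle class}

The class $q=q_\sigma(X)$ is defined by writing the morphism
\[
\omega=i^!\cO_Y\longrightarrow i^!i_*\cO_X\cong\bS(\n)
\]
as contraction with a function $q$ of constant term $1$ \cite[Definition 5.1]{G1}. The last identification is the dual HKR isomorphism. It is adjoint to the morphism $i_*\bS(\n)\to i_*\cO_X$ whose symbol is the identity. By naturality, $q\ctr-$ is therefore the symbol of the composite
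\begin{equation}\label{eq:tau}
\tau:i_*\omega\xrightarrow{\ \mathrm{tr}\ }\cO_Y\longrightarrow i_*\cO_X .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The adjoint of $\tau$ is $i^*(\mathrm{tr}):i^*i_*\omega\to\cO_X$. It is pulled back from $Y$, hence $\g$-linear. Its transpose is thus a $\g$-invariant element $u$ of $\Ind\omega^{-1}$. Choose a basis $\lambda$ of $\omega^{-1}$ over $R$, and write $\int$ for the pairing of functions with the dual basis of $\omega=\bS^c(\n)$. This is the Berezin integral. By Lemma~\ref{lem:hkr}, up to an overall sign,
\[
u=\int q(x)\,e^x\otimes\lambda .
\]
We show that the invariance of $u$ determines $q$.

Put $E(x)=(1-e^{-\ad x})/\ad x$ and $J=\pi E|_\n$, so that $e^{-x}\partial_ve^x=E(x)v$ for $v\in\n$. Given an even element $a\in\g$, define
\[
\xi=J^{-1}\pi e^{-\ad x}a,\qquad k=e^{-\ad x}a-E\xi .
\]
Then $\xi$ is a vector field on $\n$, the function $k$ takes values in $\h$, and
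\begin{equation}\label{eq:move}
a\,e^x=\partial_\xi e^x+e^xk .
\end{equation}
Let $\xi'$ be the endomorphism $v\mapsto\partial_v\xi$ of $\n$. Integration by parts reads $\int\partial_\xi\Phi=-\int\Phi\,\str\xi'$, so \eqref{eq:move} gives
\[
0=a\cdot u=\int\big(-\partial_\xi q-q\,\str\xi'+q\,\str_\n(\ad k)\big)\,e^x\otimes\lambda .
\]
The pairing $(\Phi,\Psi)\mapsto\int\Phi\Psi$ is perfect and $\Ind\omega^{-1}=\bS(\n)\otimes\omega^{-1}$. Therefore
\begin{equation}\label{eq:ode}
\partial_\xi q=q\cdot\big(\str_\n(\ad k)-\str\xi'\big).
\end{equation}

We claim that $(\det J)^{-1}$ satisfies the same equation. With $\epsilon^2=0$, rewrite \eqref{eq:move} as $e^{\epsilon a}e^x=e^{x+\epsilon\xi}e^{\epsilon k}$. Taking the logarithmic derivative of both sides along a constant vector $v$ gives
\[
E(x)v=e^{-\epsilon\ad k}E(x+\epsilon\xi)(v+\epsilon\xi'v)+\epsilon\,\partial_vk .
\]
Apply $\pi$, which commutes with $\ad k$ and kills $\partial_vk$. The coefficient of $\epsilon$ yields
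\[
\partial_\xi J+J\xi'=(\ad k)J .
\]
Multiply by $J^{-1}$ and take supertraces. Since $\str(J^{-1}\partial_\xi J)=-\partial_\xi\log\det J$, the claim follows.

Hence $q\det J$ is killed by all the vector fields $\xi$. For $a\in\n$ the field $\xi$ has the value $a$ at the origin, so these fields generate the module of all vector fields. Thus $q\det J$ is constant, and its constant term is $1$.
\end{proof}

\section{Fixed loci of involutions}\label{sec:inv}

We now prove Theorem~\ref{thm:duflo}. The involution acts on $\g$ by a Lie automorphism with eigenspaces $\h$ and $\n$. So $[\n,\n]\subset\h$, the polynomial $z$ has only terms of odd degree, and $h$ and $q$ have only terms of even degree. We give $H^*(X,\bS^j(\n))$ the \emph{weight} $j$. Then $\star=\mu_0+\mu_2+\mu_4+\cdots$, where $\mu_0$ is the wedge product and $\mu_l$ lowers the weight by $l$.

\subsection{Small dimension}

The following calculation is the lowest order case of Rouvi\`ere's analysis of symmetric spaces \cite{Ro}.

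\begin{proof}[Proof of Theorem~\ref{thm:duflo}\,$(1)$]
We must show that $(q^{1/2}\ctr u)\star(q^{1/2}\ctr v)=q^{1/2}\ctr(uv)$. On each side, the part lowering the weight by $l$ is induced by morphisms $\bS^j(\n)\otimes\bS^{j'}(\n)\to\bS^{j+j'-l}(\n)$. These are classes in $H^l$ of vector bundles, and they vanish if $l>\dim X$ or $l>2c$. So only $l=2$ needs an argument.

Put $k=[x,y]$. The Campbell--Hausdorff formula gives
\[
h=\tfrac12k+\cdots,\qquad z=x+y+\tfrac16[k,x]+\tfrac13[k,y]+\cdots .
\]
Let $b(x,y)=\str_\n(\ad x\ad y)=\str_\h(\ad y\ad x)$. The classes $u$ and $v$ are $\h$-invariant. So $u\otimes v$ kills derivatives in $x$ along $[k_0,x]$, and derivatives in $y$ along $[k_0,y]$, for constant $k_0\in\h$. Expand $k$ in a basis of $\h$ and use the Leibniz rule. With $\Phi$ and its derivatives evaluated at $x+y$, we get
\[
\langle u\otimes v,\partial_{[k,x]}\Phi\rangle=-\langle u\otimes v,b(x,y)\Phi\rangle,\qquad
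\langle u\otimes v,\partial_{[k,y]}\Phi\rangle=\langle u\otimes v,b(y,x)\Phi\rangle .
\]
Moreover $-\chi_L(\frac12k)=\frac14\big(b(x,y)-b(y,x)\big)$, because $L^2\cong\det N$. Adding the three contributions,
\[
\langle\mu_2(u,v),\Phi\rangle=\tfrac1{12}\big\langle u\otimes v,\ \big(b(x+y,x+y)-b(x,x)-b(y,y)\big)\Phi(x+y)\big\rangle .
\]
By Theorem~\ref{thm:class} we have $q^{1/2}=1+\frac1{12}b(x,x)+\cdots$, so this is the required identity.
\end{proof}

\subsection{A counterexample in dimension four}

We use the following standard orbit argument, here and in Section~\ref{sec:nonsplit}.

\begin{lem}\label{lem:orbit}
Let $\sA$ be a finite dimensional vector space graded by degree and by weight. Let $\star=\sum_{l\ge0}\mu_l$ be a product of degree zero, where $\mu_l$ lowers the weight by $l$. If the algebras $(\sA,\mu_0)$ and $(\sA,\star)$ are isomorphic, there is an isomorphism from the first to the second of the form $1+\sum_{l>0}g_l$, where $g_l$ has degree zero and lowers the weight by $l$. If the odd $\mu_l$ vanish, the odd $g_l$ can be taken to vanish.
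\end{lem}

\begin{proof}
Let $l>0$ be minimal with $\mu_l\ne0$. For $t\ne0$, rescaling by weights identifies $\star$ with $\sum t^j\mu_j$. This curve of products therefore lies in the $GL(\sA)$-orbit of $\mu_0$, and $\mu_l$ is tangent to that orbit. In characteristic zero the tangent space to an orbit is the image of the Lie algebra. Writing $\mu_0$ by juxtaposition, we get
\[
\mu_l(a,b)=g(ab)-g(a)b-ag(b)
\]
for a linear map $g$. We may replace $g$ by its component of degree zero and weight $-l$. Pulling $\star$ back along $1+g$ removes $\mu_l$. We repeat the argument, which stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duflo}\,$(2)$]
Let $B$ be a complex abelian surface. Let $Y$ be the generalized Kummer sixfold, which parametrizes subschemes of $B$ of length four and sum zero. By \cite{Be} it carries a holomorphic symplectic form $\Omega$, and $H^2(Y,\cO_Y)$ is spanned by $\overline\Omega$.

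The map $-1$ induces a nontrivial involution of $Y$ preserving $\Omega$, so the components of its fixed locus are symplectic. The subschemes $\{\pm a,\pm b\}$ form a family of fixed points of dimension four. Hence the component $X$ containing them has dimension four. Both canonical bundles are trivial, and so is $\det N$. Choose a trivialization $p\in H^0(X,\wedge^2N)$. It has degree two and weight two, and its square for $\mu_0$ is zero.

Through $p$, the morphism \eqref{eq:tau} becomes a class $\varphi\in\Ext^2_Y(\cO_X,\cO_X)$. Its symbol $q\ctr p$ lies in $p+H^2(X,\cO_X)$, since $q$ is even. Composing the two arrows of \eqref{eq:tau} in the other order gives a class $e_Y\in H^2(Y,\cO_Y)$. Writing $e$ for its restriction to $X$, we have
\[
\varphi^2=e\,\varphi .
\]
The class $e_Y$ is the image of a generator under the Gysin map $H^0(X,K_X)\to H^2(Y,K_Y)$. That map is Serre dual to the restriction $H^4(Y,\cO_Y)\to H^4(X,\cO_X)$, which is nonzero on $\overline\Omega^2$. So $e_Y$ is a nonzero multiple of $\overline\Omega$, and $e^2\neq0$.

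Suppose that the two algebras are isomorphic. By Lemma~\ref{lem:orbit}, some element $\varphi+s$ with $s\in H^2(X,\cO_X)$ has square zero. Proposition~\ref{prop:product} shows that $s\star u=u\star s=su$ for every $u$, so
\[
(e+2s)\varphi+s^2=0 .
\]
The part of weight two gives $s=-e/2$. Then $e^2=0$, a contradiction.
\end{proof}

\begin{rem}
In this example the Poisson bracket on $H^*(X,\bS(\n))$ vanishes, and the two algebras have the same dimension. So the center of the Ext algebra is not isomorphic to the Poisson center either, and the geometric analogue of Duflo's conjecture is false. This says nothing about the conjecture for ordinary Lie algebras.
\end{rem}

\section{Embeddings that do not split}\label{sec:nonsplit}

\subsection{When the normal bundle extends to first order}

Let $\varpi:P\to X$ now be the frame bundle of $N$. Put $G=GL_c$ and $\cA=i_*\varpi_*\cO_P$.

Choose a $G$-equivariant resolution $\mathcal R\to\cA$ by a dg-$\cO_Y$-algebra which, as a graded algebra, is the symmetric algebra of a graded locally free sheaf. As in \cite[Section 2]{CCT}, the $\cO_Y$-linear derivations of $\mathcal R$ form a dg-Lie algebroid acting on $\mathcal R$. Passing to hypercohomology gives the Lie--Rinehart structure on $(R,\sL)$, together with a $G$-equivariant morphism of algebras $\U(\sL)\to\Ext^*_Y(\cA,\cA)$. The derivative of the action of $G$ is the commutator with $\gl_c$.

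The unit $\iota:i_*\cO_X\to\cA$ is killed by $\gl_c$. So $u\mapsto u\circ\iota$ defines an equivariant $R$-linear map
\[
\kappa:\U(\sL)/\U(\sL)\gl_c\longrightarrow\Ext^*_Y(\cO_X,\cA).
\]
Since $G$ is reductive, the invariants of the source form a quotient algebra of $\U(\sL)^G$, and the invariants of the target are $\iota\circ\Ext^*_Y(\cO_X,\cO_X)$. For $u\in\U(\sL)^G$ there is thus a unique class $\bar u$ with $u\circ\iota=\iota\circ\bar u$. The map $u\mapsto\bar u$ is multiplicative.

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
We must describe $\sL$ and prove that $\kappa$ is bijective. The cohomology sheaves of $\mathbb T_{P/Y}$ are $\cO_P\otimes\gl_c$ in degree zero and $\varpi^*N=\cO_P^c$ in degree one. Let $\overline P\to X^{(1)}$ be the frame bundle of an extension of $N$. It is a square zero extension of $P$ over $Y$ by $\varpi^*N^\vee=\cO_P^c$. Its class consists of elements $\nabla_1,\dots,\nabla_c\in\sL^1$ lifting the standard basis of $\varpi^*N$. Therefore
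\[
\mathbb T_{P/Y}\cong\cO_P\otimes(\gl_c\oplus\kk^c[-1]),
\]
which gives the first assertion. As the $\nabla_j$ are odd, it also shows that the source of $\kappa$ is spanned over $R$ by the monomials $\nabla_I=\nabla_{j_1}\cdots\nabla_{j_l}$ with $j_1<\dots<j_l$.

We claim that the classes $\nabla_I\circ\iota$ form an $\cA$-basis of the sheaf $\mathcal Ext^*_Y(\cO_X,\cA)$. This is a local question. Choose equations $y_1,\dots,y_c$ of $X$, and a trivialization $\overline P=X^{(1)}\times G$ extending the frame of $N$ dual to them. Then $\cA=\cO_X\otimes\kk[G]$. The sheaf $\mathcal Ext^*_Y(\cO_X,\cO_X)$ is the exterior algebra on the components $\epsilon_1,\dots,\epsilon_c$ of the extension class of $\cO_{X^{(1)}}$. Up to sign, $\nabla_j$ acts on $\cA$ as $\sum_l\epsilon_l\otimes g_{lj}$, where $(g_{lj})$ is the tautological invertible matrix over $\kk[G]$. This proves the claim.

So these classes identify $R\mathcal Hom_Y(\cO_X,\cA)$ with a direct sum of shifts of $\cA$, and they form an $R$-basis of $\Ext^*_Y(\cO_X,\cA)$. The map $\kappa$ sends a spanning family to a basis, hence is bijective.
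\end{proof}

\subsection{An auxiliary embedding of codimension three}

The two embeddings of Theorem~\ref{thm:nogo} will be built from torsors over the following variety $Z$.

\begin{lem}\label{lem:example}
There exist a smooth projective subvariety $X$ of codimension three in a smooth variety $Z$, with ideal $\cI$, a line bundle $M$ on $Z$, a class $\xi\in H^1(Z,\cI^4\otimes M)$, and triangles
\[
\cO_X[2]\to\cG_1\to\cO_X\xrightarrow{\ \alpha\ }\cO_X[3],\qquad
\cO_X[4]\to\cG\to\cG_1\xrightarrow{\ \beta\ }\cO_X[5]
\]
in $\D(Z)$, such that the morphism $\cG\to\cG\otimes M[1]$ induced by $\xi$ is nonzero.
\end{lem}

\begin{proof}
\emph{The variety.} Let $\mathbb G_m$ act on $\mathbb A^{12}$ with weight $1$ on coordinates $u_0,u_l,u'_l$ ($1\le l\le4$), with weight $-1$ on $x,x'$, and with weight $2$ on $y$. Let $W$ be the open set where some coordinate of weight $1$ is nonzero. The vector fields
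\[
D_l=u_0^2\,(x\,\partial_{u_l}+x'\,\partial_{u'_l}),\qquad D'_l=u_0^2\,(xu'_l-x'u_l)\,\partial_y
\]
commute, are locally nilpotent and have weight zero. They define an action of $\Gamma=\mathbb G_a^8$ on $W$.

Let $B$ be a product of eight elliptic curves, and let $\widetilde B\to B$ be the product of nontrivial $\mathbb G_a$-torsors on the factors. Put
\[
\widehat Z=(\widetilde B\times W)/\Gamma,\qquad Z_1=\widehat Z/\mathbb G_m .
\]
Then $Z_1$ is a locally trivial bundle over $B$, whose fiber is the total space of a vector bundle on $\mathbb P^8$. It is smooth, and it is quasi-projective because $\cO(1)$ is relatively ample. The invariant ideal $\cI=(x,x',y)$ defines $X_1=B\times\mathbb P^8$.

\emph{The class.} Let $\mathcal C$ be the direct image of the relative de Rham algebra of $\widetilde B\times W\to\widehat Z$. It is a flat resolution of $\cO_{\widehat Z}$. It is generated over the functions by closed invariant one-forms $b_l,b'_l$, and $d=\sum(b_lD_l+b'_lD'_l)$ on functions pulled back from $W$. Put
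\[
a=u_0^2\sum b'_lu_l,\qquad a'=u_0^2\sum b'_lu'_l,\qquad w=u_0^4\sum b_lb'_l .
\]
Then $x$, $x'$ and $w$ are closed, and
\[
da=wx,\qquad da'=wx',\qquad dy=xa'-x'a .
\]
It follows that $d(aa')=w\,dy$ and $aa'\,dy=0$. Hence
\[
f=5aa'y^4-wy^5
\]
is a cocycle of weight $14$ in $\cI^4\mathcal C$. It defines a class in $H^2(Z_1,\cI^4(14))$.

\emph{The complex.} Adjoin to $\mathcal C$ variables $\eta,\eta',\zeta$ of degree $-1$ and weights $-1,-1,2$, with
\[
d\eta=x,\qquad d\eta'=x',\qquad d\zeta=y-\eta a'-a\eta'+w\eta\eta' .
\]
The identities above give $d^2\zeta=0$. Call the resulting dg-algebra $\mathcal K$. The projection $\mathcal K\to\mathcal C/\cI\mathcal C$ is a quasi-isomorphism: filtering by the degree of forms reduces this to exactness of the Koszul complex on $x,x',y$.

Let $\varphi$ be the $\mathcal C$-linear endomorphism of $\mathcal K$ sending $\zeta\eta\eta'$ to $1$ and the other monomials in $\eta,\eta',\zeta$ to $0$. It has degree three, weight zero and square zero. It is closed, because $\zeta\eta\eta'$ does not occur in the differential of any monomial. With $t$ of degree $-2$ and weight zero, set
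\[
\cG=\big(\mathcal K[t]/t^3,\ d+t\varphi\big),\qquad\cG_1=\cG/t^2\cG .
\]
These complexes descend to $Z_1$, where they fit into triangles of the required form with $X_1$ in place of $X$.

\emph{The class acts nontrivially.} It suffices to show that $f\cdot1$ is nonzero in the hypercohomology of $\cG$ on the chart $u_0=1$. This chart is affine over $B$, and we take direct images to $B$. Let $\mathcal B$ be the relative de Rham algebra of $\widetilde B\to B$. Its hypercohomology $H^*(B,\cO_B)$ is the exterior algebra on the $b_l$ and $b'_l$, which represent the classes of the eight torsors up to sign.

Dividing $\cG$ by $x,x',u_l,u'_l$ ($1\le l\le4$) gives the cone of the endomorphism $y+\Theta$ of $\mathcal B[y]\otimes\wedge(\eta,\eta')[t]/t^3$, where $\Theta$ is linear over $\mathcal B[y,t]$ and
\[
\Theta(1)=w\eta\eta',\qquad\Theta(\eta\eta')=t,\qquad\Theta(\eta)=\Theta(\eta')=0 .
\]
This cone maps to the cokernel $\mathcal B\otimes\wedge(\eta,\eta')[t]/t^3$, on which $y$ acts by $-\Theta$. The image of $f\cdot1$ is
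\[
w\,\Theta^5(1)=w^4t^2\eta\eta' .
\]
It is nonzero in cohomology, since $w^4$ spans $H^8(B,\cO_B)$.

\emph{Lowering the degree.} Choose sections $s_1,\dots,s_m$ of an ample line bundle $H$ on $Z_1$ whose nonvanishing loci are affine and cover $Z_1$. For large $r$, each $s_j^r$ kills the class $f$. These powers define an exact sequence of vector bundles
\[
0\to\cO(14)\to\cO(14)\otimes(H^r)^{\oplus m}\to M_1\to0,
\]
and $f$ is the coboundary of a class $\xi_1\in H^1(Z_1,\cI^4\otimes M_1)$. The action of $f$ on $\cG$ factors through that of $\xi_1$, so the latter is nonzero.

Finally, let $Z\to Z_1$ be the projective bundle whose tautological line bundle $M$ has direct image $M_1$. Pull back $X_1$, $\cG_1$ and $\cG$. By the projection formula, $\xi_1$ corresponds to a class $\xi$ with the required property.
\end{proof}

\subsection{Two Ext algebras with the same pair of Lie algebras}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
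We keep the notation of Lemma~\ref{lem:example}. Let $Y\to Z$ be the total space of $M$, and let $Y'\to Z$ be the $M$-torsor defined by $\xi$. Since $\xi$ has coefficients in $\cI^4$, the two torsors are isomorphic over the third neighborhood of $X$ in $Z$. The zero section thus embeds $X$ in both $Y$ and $Y'$, with codimension four and with isomorphic third neighborhoods. By Corollary~\ref{cor:second} the two pairs $\h\to\g$ are isomorphic.

Let $\sA$, $\sA'$ and $\sA_0$ be the Ext algebras of $\cO_X$ on $Y$, $Y'$ and $Z$. Consider also the $\sA_0$-bimodule $\mathsf M=\Ext^{*-1}_Z(\cO_X,\cO_X\otimes M)$. All four are finite dimensional. For either torsor, with projection $p$, the Koszul resolution of the relative diagonal gives a triangle
\[
p^*(p_*F\otimes M^{-1})\longrightarrow p^*p_*F\longrightarrow F\xrightarrow{\ +1\ },
\]
natural in $F$. For $F=\cO_X$ on $Y'$ it gives an exact sequence
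\[
\mathsf M\longrightarrow\sA'\xrightarrow{\ p_*\ }\sA_0 .
\]
By naturality the first map is a morphism of $\sA'$-bimodules, with $\sA'$ acting on $\mathsf M$ through $p_*$. So the kernel of $p_*$ has square zero. The same holds for $Y$, where direct image along the zero section provides a multiplicative section of $p_*$. Hence $\sA$ is the trivial square zero extension of $\sA_0$ by $\mathsf M$.

Suppose that $\sA'\cong\sA$. Counting dimensions shows that $\sA'$ is also a square zero extension of $\sA_0$ by $\mathsf M$. Apply Lemma~\ref{lem:orbit}, with $\sA_0$ in weight $0$ and $\mathsf M$ in weight $-1$. It gives a multiplicative section $s:\sA_0\to\sA'$ of $p_*$.

We use $s$ to lift $\cG$ to $Y'$. Let $\cG'_1$ be the fiber of $s(\alpha)$, so that $p_*\cG'_1\cong\cG_1$ compatibly with the triangles. Let $\beta_0\in\sA_0$ be the restriction of $\beta$ to $\cO_X[2]$. Then $\beta_0\alpha=0$, hence $s(\beta_0)s(\alpha)=0$, and $s(\beta_0)$ extends to a morphism $\beta':\cG'_1\to\cO_X[5]$. The difference $\beta-p_*\beta'$ vanishes on $\cO_X[2]$. It is therefore the composite of $\cG_1\to\cO_X$ with some $\gamma\in\sA_0$. Correcting $\beta'$ by $s(\gamma)$, we may assume that $p_*\beta'=\beta$. The fiber $\cG'$ of $\beta'$ then satisfies $p_*\cG'\cong\cG$.

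But the class of a torsor vanishes on its total space, so $p^*\xi=0$ in $H^1(Y',p^*M)$. By the projection formula, $\xi$ acts by zero on $p_*\cG'$. This contradicts Lemma~\ref{lem:example}.
\end{proof}

\end{document}
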